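# A short proof of hyperbolicity up to the first tangency for Hénon-like families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Luzzatto and Rios proved that the nonwandering set of a strongly dissipative $C^2$ Hénon-like family is uniformly hyperbolic down to a first parameter of tangency, and that at this parameter all Lyapunov exponents are still bounded away from zero. We give a short proof of their theorem. After straightening two arcs of a stable manifold, we obtain expansion at every single iterate from one inequality for unimodal maps. The proof also gives every expansion rate below $\log 2$.

## 1. Introduction and statement of results

This paper gives an elementary account of how uniform hyperbolicity is lost in strongly dissipative perturbations of the Hénon family.

### 1.1. Hénon-like families

As in [CLR08], a *Hénon-like family* is a family $\{f_a\}_{a\in\mathbb R}$ of diffeomorphisms of $\mathbb R^2$ given by
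$$f_a(x,y)=(1-ax^2+y,\ bx)+\varphi(x,y,a),\qquad b\ne0,\quad \|\varphi\|_{C^2(x,y,a)}\le\eta .$$
The $C^2$ norm is the supremum of the components and of their partial derivatives of order at most two. We write $\Omega_a$ for the nonwandering set of $f_a$, and we usually drop the subscript $a$.

### 1.2. The boundary of hyperbolicity

**1.2.1. Background.** For large $a$ the Hénon map is a hyperbolic horseshoe [DevNit79]. For small $b$ and many parameters slightly below $2$, it has a non-hyperbolic strange attractor [BenCar91], as do more general families [MorVia93]. The question is how the first regime ends.

**1.2.2. Complex methods.** For the Hénon family with small Jacobian, Bedford and Smillie [BedSmi04, BedSmi06] showed that it ends with a quadratic tangency between invariant manifolds of fixed points. They extend the map to $\mathbb C^2$, which cannot be done for $C^2$ perturbations.

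**1.2.3. Real methods.** The $C^2$ case is the main theorem of Cao, Luzzatto and Rios [CLR08]. They isolate a critical region, construct finite-order stable foliations and critical points, and show that the derivative recovers after each return to that region. They then pass from an unstable manifold to its closure. Related hyperbolicity results are due to Hoensch [Hoe08]. Takahasi [Tak13] used critical points and recovery times to bound Lyapunov exponents also for many parameters beyond the tangency, in smoother families.

We prove the theorem of [CLR08] without any of these constructions, in the following form.

**Theorem 1.** *Let $1<\lambda<2$. If $|b|+\eta$ is small enough, depending only on $\lambda$, then every Hénon-like family has a unique parameter $a^*$ with the following properties.*

1. *For every $a>a^*$, the set $\Omega_a$ is uniformly hyperbolic with rate $\lambda$.*
2. *The set $\Omega_{a^*}$ contains an orbit of quadratic tangency between a stable and an unstable manifold of fixed saddles. For every invariant probability measure on $\Omega_{a^*}$, the Lyapunov exponents satisfy $\chi^s\le-\log\lambda$ and $\chi^u\ge\log\lambda$ almost everywhere.*

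*The tangency is homoclinic if $f_{a^*}$ preserves orientation, and heteroclinic otherwise.*

In particular, the bounds on the rates depend neither on $a\ge a^*$ nor on the family. We assume no relation between $b$ and $\eta$, and no bound on $f_a^{-1}$. The expansion exponent obtained in [CLR08] is $\frac12\log(3/\sqrt5)$. Here it is arbitrarily close to $\log 2$.

### 1.3. Basic definitions and tools

A compact invariant set is *uniformly hyperbolic with rate $\lambda$* if it carries a continuous invariant splitting $E^u\oplus E^s$ into lines such that, for some $C>0$ and all $n\ge0$,
$$\|Df^n|E^u\|\ge C^{-1}\lambda^n,\qquad \|Df^n|E^s\|\le C\lambda^{-n}.$$
As in [CLR08], the constant $C$ may depend on the map. A $C^1$ change of coordinates alters neither the rate nor the Lyapunov exponents. We use two general results.

**1.3.1. The stable manifold theorem** ([HPS77, Theorem 5.1]; see also [Wel76]). *Let $f_0$ be a $C^2$ map, not necessarily invertible, with a fixed point $(x_0,0)$ at which $Df_0=\operatorname{diag}(\mu_1,\mu_2)$ and $|\mu_2|<1<|\mu_1|$. Then every $f$ that is $C^2$ close to $f_0$ has a saddle fixed point near $(x_0,0)$. Its local stable manifold is a $C^2$ graph $x=s(y)$ over a fixed interval $|y|\le\kappa$, and $f$ maps this graph into itself. The function $s$ depends continuously on $f$ in the $C^2$ topology.*

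**1.3.2. Yoccoz's criterion** ([Yoc04]; [BocGou09, Theorem A]). *Let $\sigma_1\ge\sigma_2$ be the singular values of $Df^n_z$. Suppose that $\sigma_2/\sigma_1$ decays exponentially in $n$, uniformly for $z$ in a compact invariant set. Then this set has a continuous invariant splitting $E^u\oplus E^s$ for which $\|Df^n|E^s\|/\|Df^n|E^u\|$ decays uniformly exponentially.*

The angle of such a splitting is bounded below. So, up to bounded factors, $\|Df^n|E^u\|$ equals $\sigma_1$ and $\|Df^n|E^s\|$ equals $|\det Df^n|/\sigma_1=\sigma_2$. Uniform hyperbolicity with rate $\lambda$ therefore follows from
$$\sigma_1\ge C^{-1}\lambda^n\quad\text{and}\quad\sigma_2\le C\lambda^{-n}.\tag{1}$$

### 1.4. The one-dimensional model

The map $g(x)=1-2x^2$ satisfies
$$4\,\bigl(1-g(x)^2\bigr)=g'(x)^2\,(1-x^2).$$
Thus it doubles the metric $|dx|/\sqrt{1-x^2}$, a fact that goes back to Ulam and von Neumann [UvN47]. With a slightly smaller constant, this identity survives as an inequality for every $C^2$ close map that sends $\pm1$ to $-1$ and has maximum at least $1$.

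We apply the inequality to the first coordinate of $f$ along curves. We measure the slope and the second derivative of these curves with the same weight. The class of curves is then invariant under one iterate of $f$, even at the fold, so there are no returns to analyse.

Confining $\Omega$ between invariant arcs and iterating curves of controlled curvature are ideas used in [CLR08]; the second is already in [BenCar91]. Sections 2.1 and 2.2 adapt the argument of [DevNit79].

### 1.5. Overview of the paper

Section 2 localizes $\Omega$, treats $a\ge4$, and gives a normal form for $1\le a\le 4$. Section 3 contains the key inequality and the definition of $a^*$. Section 4 proves one derivative estimate and deduces Theorem 1.

We fix $\lambda$ first, then a small $\varepsilon>0$ depending on $\lambda$, and finally we require $\nu=|b|+\eta$ to be small depending on $\varepsilon$. The constants in $O(\cdot)$ are absolute. We write $(x_n,y_n)=f^n(x,y)$.

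## 2. The non-wandering set

### 2.1. Localization

**Lemma 1.** *If $a\ge1$, then $\Omega\subset[-3,3]\times[-3\nu,3\nu]$.*

*Proof.* On $V=\{|x|\ge3,\ |y|\le|x|\}$ we have
$$|x_1|\ge x^2-|x|-1-\eta>|x|+1,\qquad |y_1|<|x|.$$
So $f(V)\subset\operatorname{int}V$, and the points of $\operatorname{int}V$ wander. As $\Omega$ is invariant, it misses $V$. Outside $V$ we have $|x|\le\max(3,|y|)$, and hence $|y_1|\le\max(3\nu,|y|/2)$.

Let $(x,y)\in\Omega$. There are orbit segments of positive length that begin and end arbitrarily near this point. They end outside $V$, so they avoid $V$ altogether. Iterating the last inequality along them and passing to the limit gives $|y|\le\max(3\nu,|y|/2)$. Thus $|y|\le3\nu$, and then $|x|<3$. ∎

Now replace the coordinate $y$ by $y/\sqrt\nu$, and put $\delta=3\sqrt\nu$ and $B=[-3,3]\times[-2,2]$. For $a\ge1$ we obtain
$$f=(1-ax^2,0)+\psi_a,\qquad\|\psi_a\|_{C^2(B)}\le\delta,\qquad\Omega\subset B\cap\{|y|\le\delta\},$$
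where $\psi_a\in C^2(B)$ depends continuously on $a$.

### 2.2. Large parameters

**Lemma 2.** *If $a\ge4$, then $\Omega$ is uniformly hyperbolic with rate $2$.*

*Proof.* Let $m=\max_\Omega|x|$. By invariance, $|ax^2-1|\le m+\delta$ on $\Omega$. Hence $4m^2\le1+m+\delta$, which gives $m\le0.65$. It follows that on $\Omega$ we have $ax^2\ge1/3$ and
$$\alpha:=2a|x|-2\delta\ge 4/\sqrt3-2\delta>2.$$
So $Df$ preserves the cone $|v_2|\le|v_1|$, and in this cone it multiplies $|v_1|$ by at least $\alpha$. Also $|\det Df|\le\delta(\alpha+4\delta)\le\alpha/2$. Multiplying along an orbit gives $\sigma_1\ge2^n$ and $\sigma_2=|\det Df^n|/\sigma_1\le2^{-n}$, which is (1). ∎

### 2.3. Straightening the stable boundary

From now on $1\le a\le4$. Put
$$A=\tfrac12\bigl(1+\sqrt{1+4a}\bigr)\in[1.6,\,2.6],\qquad Q(x)=A(1-x^2)-1,\qquad R=[-1,1]\times[-2,2].$$

**Proposition 1.** *There are $C^2$ coordinates on the strip $|y|\le2$ in which $f=(F,G)$ has the following properties.*

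(a) *$\|F-Q\|_{C^2(R)}\le\varepsilon$ and $\|G\|_{C^2(R)}\le\varepsilon$. Both $F$ and $G$ vary continuously with $a$ in $C^2(R)$.*

(b) *$F(\pm1,y)=-1$. Both vertical sides of $R$ lie in the stable manifold of a fixed saddle $q$, which is on the left side.*

(c) *$\Omega\subset[-1,1]^2$.*

*Proof.* Let $r=A/a$, so that $ar^2=1+r$. The map $(1-ax^2,0)$ fixes $(-r,0)$, has derivative $\operatorname{diag}(2A,0)$ there, and has a vertical local stable manifold. By 1.3.1 and compactness of $[1,4]$, the map $f=(f_1,f_2)$ has a saddle $q$ with a local stable manifold
$$W=\{x=s(y),\ |y|\le\kappa\}.$$
Here $\kappa$ is fixed, and $s\to-r$ in $C^2$, uniformly, as $\delta\to0$.

We may assume $\delta<\kappa$. Then $B\cap f^{-1}(W)$ is the zero set of $f_1-s\circ f_2$, a function $C^2$ close to $a(r^2-x^2)$. By the implicit function theorem, this set consists of two graphs $x=s_\pm(y)$ over $|y|\le2$. They are $C^2$ close to $x=\pm r$ and continuous in $a$. Since $f(W)\subset W$, the left graph contains $W$.

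Keep $y$, and take as the new first coordinate
$$X=\frac{2x-s_+(y)-s_-(y)}{s_+(y)-s_-(y)}.$$
This gives (b). On bounded sets $X$ is $C^2$ close to $x/r$, and the substitution $x=rX$ conjugates $1-ax^2$ to $Q$. So (a) holds, in fact on the whole image of $B$.

On that image, (a) and (b) give $F\le-1-2(|X|-1)$ wherever $|X|\ge1$. Thus $|X|$ strictly increases under $f$ wherever $|X|>1$. Its maximum on the compact invariant set $\Omega$ is therefore at most $1$, which proves (c). ∎

We use these coordinates from now on and call them $(x,y)$ again. The functions $F-Q$ and $F_y$ vanish on both vertical sides, and their $x$-derivatives are bounded by $\varepsilon$. Together with (a), this gives on $R$
$$|F-Q|\le\varepsilon(1-x^2),\qquad|F_y|\le\varepsilon(1-x^2),\qquad|\det Df|\le\tfrac12.\tag{2}$$
In particular $F>-1$ in the interior of $R$.

## 3. Admissible curves and the parameter $a^*$

### 3.1. Admissible curves

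For $1\le\rho\le2$ let $w(x)=\rho^2-x^2$. Note that $1-x^2\le w\le4$ on $[-1,1]$.

**Definition.** A continuous function $\gamma:[-1,1]\to[-1,1]$ is *$\rho$-admissible* if it has a locally Lipschitz derivative on $(-1,1)$ and
$$|\gamma'|\le w^{-1/2},\qquad|\gamma''|\le w^{-3/2}\quad\text{almost everywhere}.$$

We identify functions with their graphs. The set $\mathcal A_\rho$ of these curves is convex. By the Arzelà–Ascoli theorem it is compact in the uniform topology, because $(1-x^2)^{-1/2}$ is integrable. It is contained in $\mathcal A:=\mathcal A_1$.

For $\gamma\in\mathcal A_\rho$ write
$$f(x,\gamma(x))=(g(x),h(x)),\qquad M(\gamma)=\max g.$$
We have $g'=F_x+F_y\gamma'$ and $g''=F_{xx}+2F_{xy}\gamma'+F_{yy}\gamma'^2+F_y\gamma''$, and similarly for $h$. So Proposition 1(a) and the bound on $F_y$ in (2) give
$$g'=-2Ax+O(\varepsilon),\quad g''=-2A+O(\varepsilon/w),\quad h'=O(\varepsilon w^{-1/2}),\quad h''=O(\varepsilon w^{-3/2}).\tag{3}$$
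Consequently there is a point $c=O(\varepsilon)$ such that
$$g'(x)=-2A\,(1+O(\varepsilon))\,(x-c)\qquad\text{on }(-1,1).\tag{4}$$
For $|x|\le1/2$ this follows by integrating the estimate for $g''$, and for $|x|\ge1/2$ it follows from the estimate for $g'$.

Thus $g$ rises from $-1$ to $g(c)=M(\gamma)=A-1+O(\varepsilon)$ and then falls back to $-1$. Let $g_-$ and $g_+$ be its restrictions to $[-1,c]$ and $[c,1]$. The curve $f(\gamma)$ is the union of the two graphs $h\circ g_\pm^{-1}$ over $[-1,M(\gamma)]$. Since $f$ is injective, these graphs meet only at their right endpoint.

We call the **lower** graph $L\gamma$ and the **upper** graph $U\gamma$. When $M(\gamma)\ge1$, we use the same symbols for their restrictions to $[-1,1]$.

### 3.2. The key inequality

**Proposition 2.** *Let $\gamma\in\mathcal A_\rho$ and suppose that $M(\gamma)\ge\rho$. Then*
$$\lambda^2\,w(g(x))\le g'(x)^2\,w(x)\qquad\text{for }-1<x<1,\tag{5}$$
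*and $L\gamma,\ U\gamma\in\mathcal A_\rho$.*

*Proof.* We estimate the two factors of $w(g)=(\rho-g)(\rho+g)$. Integrating (4) gives
$$\rho-g\le M(\gamma)-g=A(1+O(\varepsilon))(x-c)^2=(1+O(\varepsilon))\frac{g'^2}{4A}.$$
By (2),
$$0\le\rho+g\le(\rho-1)+(A+\varepsilon)(1-x^2)\le(A+\varepsilon)\,w.$$
Hence $w(g)\le\frac14(1+O(\varepsilon))\,g'^2\,w$. Since $\lambda<2$, this proves (5).

Let $\tilde\gamma$ be $L\gamma$ or $U\gamma$. Then $|\tilde\gamma|\le\varepsilon$. For $t=g(x)\in(-1,1)$, with $x$ in the corresponding branch, (5) gives $|g'(x)|^{-1}\le(w(x)/w(t))^{1/2}$. So $\tilde\gamma'$ is locally Lipschitz, and by (3)
$$\tilde\gamma'(t)=\frac{h'}{g'}=O\bigl(\varepsilon\,w(t)^{-1/2}\bigr),\qquad
\tilde\gamma''(t)=\frac{h''g'-h'g''}{g'^3}=\frac{O(\varepsilon\,w(x)^{-3/2})}{|g'|^3}=O\bigl(\varepsilon\,w(t)^{-3/2}\bigr),$$
the second formula holding almost everywhere. For small $\varepsilon$ these are the required bounds. ∎

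The functions $g$ and $h$ depend continuously, in the uniform norm, on $(a,\gamma)\in[1,4]\times\mathcal A$. Hence so do $M$ and the unique maximum point $c$. On the set $\{M\ge1\}$, so do the points $g_\pm^{-1}(t)$ for each $t\in[-1,1]$. Pointwise convergence in $\mathcal A$ is uniform, so $L\gamma$ and $U\gamma$ are continuous in $(a,\gamma)$ on this set.

### 3.3. Ordering the curves

At the point $(c,\gamma(c))$ we have $F_x+F_y\gamma'=0$. Since $Df$ is invertible, $F_y\ne0$ there. The sign of $F_y$ at this point is constant on the connected set $[1,4]\times\mathcal A$. Reversing the $y$-axis preserves everything proved so far, so we may assume that
$$F_y(c,\gamma(c))>0\qquad\text{for all }a\text{ and }\gamma.\tag{6}$$
Let $N(\gamma)$ be the closed region enclosed by the fold $f(\gamma)$:
$$N(\gamma)=\{(x,y):-1\le x\le M(\gamma),\ L\gamma(x)\le y\le U\gamma(x)\}.$$

**Lemma 3.** *If $\gamma\in\mathcal A$, then $f$ maps every point of $R$ on or below $\gamma$ into $N(\gamma)$.*

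*Proof.* Let $R^+$ and $R^-$ be the parts of $\operatorname{int}R$ strictly above and strictly below $\gamma$. Their images are connected and avoid $f(\gamma)\cup\{x=-1\}$, which contains $\partial N(\gamma)$. So each image is either contained in $N(\gamma)$ or disjoint from it.

By (6), $f(R^+)$ contains points with $x>M(\gamma)$, so it is disjoint from $N(\gamma)$. On the other hand, $f(\operatorname{int}R)$ is a neighbourhood of the tip $f(c,\gamma(c))$, so it contains an interior point of $N(\gamma)$. This point can only belong to $f(R^-)$. Hence $f(R^-)\subset N(\gamma)$, and we take closures. ∎

**Lemma 4.** *Let $\gamma\le\tilde\gamma$ be curves in $\mathcal A$. Then $M(\gamma)\le M(\tilde\gamma)$. If $M(\gamma)\ge1$, then also*
$$L\tilde\gamma\le L\gamma\le U\gamma\le U\tilde\gamma\qquad\text{and}\qquad\|U\tilde\gamma-U\gamma\|_{L^1}\le\tfrac12\|\tilde\gamma-\gamma\|_{L^1}.$$

*Proof.* Lemma 3 gives $f(\gamma)\subset N(\tilde\gamma)$, which implies all the order relations. The curves $\gamma_t=(1-t)\gamma+t\tilde\gamma$, $0\le t\le1$, therefore have $M(\gamma_t)\ge1$. By continuity in $t$, the curves $U\gamma_t$ sweep out the region between $U\gamma$ and $U\tilde\gamma$. That region thus lies in the image of the region between $\gamma$ and $\tilde\gamma$. Now compare areas, using $|\det Df|\le1/2$. ∎

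### 3.4. The parameter $a^*$

We next construct a top curve $\tau$ and a bottom curve $\beta$ for $\Omega$. The parameter $a^*$ is reached when the image of the bottom curve just touches the right side of $R$.

**Proposition 3.** *There is $a^*\in(1,4)$ such that, for each $a\in[a^*,4]$, there are curves $\beta\le\tau$ in $\mathcal A$ with the following properties.*

(a) *The number $\rho:=M(\beta)$ lies in $(1,2)$ if $a>a^*$, and equals $1$ if $a=a^*$.*

(b) *$U\tau=\tau$ and $L\tau=\beta$.*

(c) *Both curves are $\rho$-admissible, and $\Omega\subset\{\beta(x)\le y\le\tau(x)\}$.*

*Proof.* **The two curves.** Put $\tau_0\equiv1$, and put $\tau_{n+1}=U\tau_n$ as long as $M(\tau_n)\ge1$. We have $\tau_1\le\tau_0$. By Lemma 4, the curves $\tau_n$ decrease, the curves $L\tau_n$ increase, and $\|\tau_n-\tau_{n+1}\|_{L^1}\le4\cdot2^{-n}$.

Let $J\subset[1,4]$ be the set of parameters for which the construction never stops. It is closed, by continuity of $M$ and $U$. On $J$ the curves $\tau_n$ converge in $L^1$, uniformly in $a$. The $L^1$ and uniform topologies agree on the compact set $\mathcal A$, so the limit $\tau\in\mathcal A$ is continuous in $a\in J$. It satisfies $M(\tau)\ge1$ and $U\tau=\tau$. Set
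$$\beta=L\tau=\lim L\tau_n .$$
Then $\rho=M(\beta)$ is continuous on $J$.

**The parameter.** We claim that $J^+=\{a\in J:\rho>1\}$ is open in $[1,4]$. At a parameter in $J^+$, choose $n$ with $M(L\tau_n)>1$. We also have $M(\tau_k)>1$ for $k\le n$, because $\tau_k\ge\beta$. These finitely many strict inequalities persist at nearby parameters. There, by induction on $k\ge n$,
$$\tau_{k+1}\ge L\tau_k\ge L\tau_n\qquad\text{and hence}\qquad M(\tau_{k+1})>1.$$
So these parameters belong to $J$. They also satisfy $\beta\ge L\tau_n$, and so $\rho>1$. This proves the claim.

Since $M=A-1+O(\varepsilon)$, we have $M<2$ always, $4\in J^+$, and $1\notin J$. Let $(a^*,4]$ be the component of $J^+$ containing $4$. Then $a^*\in J\setminus J^+$, and $\rho(a^*)=1$ by continuity. This proves (a) and (b).

**Proof of (c).** The curve $\tau_0$ is $\rho$-admissible, and $M(\tau_n)\ge M(\beta)=\rho$ for every $n$. By Proposition 2, all $\tau_n$ and $L\tau_n$ are $\rho$-admissible. Hence so are their limits $\tau$ and $\beta$.

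Finally, $\Omega$ lies on or below $\tau_0$. If it lies on or below $\tau_n$, then $\Omega=f(\Omega)\subset N(\tau_n)$ by Lemma 3, so it lies between $L\tau_n$ and $\tau_{n+1}$. Let $n\to\infty$. ∎

## 4. Hyperbolicity estimates

In this section $a^*\le a\le4$, $\rho=M(\beta)$ and $w=\rho^2-x^2$. Let
$$\mathcal F=\{\gamma\in\mathcal A_\rho:\beta\le\gamma\le\tau\}.$$
By Lemma 4 and Propositions 2 and 3, each $\gamma\in\mathcal F$ satisfies $M(\gamma)\ge\rho$ and $L\gamma,U\gamma\in\mathcal F$.

Suppose that $z\in\gamma_0\in\mathcal F$ and that the forward orbit of $z$ stays in $R$. Then we obtain curves $\gamma_k\in\mathcal F$ such that
$$f^k(z)\in\gamma_k,\qquad\gamma_{k+1}\in\{L\gamma_k,U\gamma_k\}.\tag{7}$$
We write $g_k$ for the function $g$ associated with $\gamma_k$.

### 4.1. Growth of the derivative

**Proposition 4.** *For all $z\in\Omega$ and $n\ge0$,*
$$\|Df^n_z\|\ge\lambda^n\sqrt{w(x_n)/5}.$$

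*Proof.* By Proposition 3(c), $z$ lies on a convex combination $\gamma_0\in\mathcal F$ of $\beta$ and $\tau$. Choose curves as in (7), and let $v_k=(1,\gamma_k'(x_k))$.

These vectors are well defined in all the cases we need. If $\rho>1$, the curves are $C^1$ on $[-1,1]$, and (5) extends to the endpoints. If $\rho=1$, we may assume $|x_n|<1$, and then $|x_k|<1$ for all $k\le n$ by Proposition 1(b).

We have $Df\,v_k=g_k'(x_k)\,v_{k+1}$. The inequalities (5) telescope to give
$$\|Df^n_zv_0\|\ge\prod_{k<n}|g_k'(x_k)|\ge\lambda^n\sqrt{w(x_n)/w(x_0)}.$$
It remains to divide by $\|v_0\|$, which satisfies $\|v_0\|^2\le1+1/w(x_0)\le5/w(x_0)$. ∎

### 4.2. Uniform hyperbolicity for $a>a^*$

For $a^*<a\le4$ we have $w\ge\rho^2-1>0$ on $\Omega$. So Proposition 4 gives $\sigma_1\ge C^{-1}\lambda^n$ for some $C$. Since $|\det Df|\le1$, we also have $\sigma_2\le1/\sigma_1\le C\lambda^{-n}$. Thus (1) holds. Together with Lemma 2, this proves part 1 of Theorem 1.

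### 4.3. Lyapunov exponents for $f_{a^*}$

Let $a=a^*$, so that $w=1-x^2$. For any invariant probability measure on $\Omega$, almost every point $z$ is recurrent and has well-defined Lyapunov exponents.

If such a point lies on a vertical side of $R$, then it belongs to $W^s(q)$ and so equals $q$. The matrix $Df_q$ is triangular and has the eigenvalue $F_x(q)=2A+O(\varepsilon)>2$.

Otherwise $w(x_0)>0$, and $w(x_n)\ge w(x_0)/2$ for infinitely many $n$. Proposition 4 then gives
$$\chi^u(z)=\lim\tfrac1n\log\|Df^n_z\|\ge\log\lambda .$$
In both cases $\chi^u\ge\log\lambda$. Also $\chi^s\le-\chi^u$, because $|\det Df|\le1$.

### 4.4. The orbit of tangency

We keep $a=a^*$. Let $\zeta$ be the point of $\beta$ at which $g$ attains its maximum $M(\beta)=1$.

For each $\gamma\in\mathcal F$, the map $f^{-1}$ sends $L\gamma$ and $U\gamma$ into $\gamma$, and it acts on the first coordinate by the branches $g_\pm^{-1}$. By (5), these branches contract the metric
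$$d(s,t)=|\arcsin s-\arcsin t|\qquad\text{on }[-1,1]$$
by the factor $1/\lambda$. This metric is complete and has diameter $\pi$.

**Lemma 5.** *There is a fixed saddle $p$ such that $W^u(p)$ and $W^s(q)$ have a quadratic tangency at $f(\zeta)$. Moreover, $p=q$ if and only if $\det Df>0$.*

*Proof.* Since $U\tau=\tau$, the map $f^{-1}$ is a contraction of $\tau$ into itself. So the arcs $f^{-n}(\tau)$ shrink to a fixed point $p$. If $p$ lies on a vertical side, then $p=q$. Otherwise the tangent to $\tau$ at $p$ is an eigenvector, and its eigenvalue has modulus at least $\lambda$ by (5). As $|\det Df|\le1/2$, the point $p$ is a saddle in both cases.

It follows that $\tau$ and $\beta\subset f(\tau)$ are arcs of the $C^2$ curve $W^u(p)$. Along $\beta$ we have $g(c)=1$, $g'(c)=0$ and $g''(c)=-2A+O(\varepsilon)\ne0$. So $f(\beta)$ is quadratically tangent at $f(\zeta)$ to the right side of $R$, which lies in $W^s(q)$.

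For the last assertion, use the functions $g,h$ associated with $\tau$. At the critical point,
$$\det Df=g'G_y-F_yh'=-F_yh'.$$
By (6), the upper graph $U\tau$ comes from the left branch exactly when $\det Df>0$. In that case $p=q$, because $g_-^{-1}$ fixes $-1$. Otherwise the first coordinate of $p$ lies in $[c,1]$, so $p\ne q$. ∎

**Lemma 6.** *The point $\zeta$ belongs to $\Omega$.*

*Proof.* The forward images of $\zeta$ lie on the vertical sides of $R$, so we can choose curves as in (7) with $z=\zeta$ and $\gamma_0=\beta$. The arc $f^{-n}(\gamma_n)\subset\beta$ contains $\zeta$, and its projection to the $x$-axis has $d$-length at most $\pi\lambda^{-n}$.

Let $V$ be a neighbourhood of $\zeta$. For some $n$ we have $f^n(V)\supset\gamma_n$, and therefore
$$f^{n+k+1}(V)\supset LU^k\gamma_n\qquad\text{for all }k\ge0 .$$
By Lemma 4, $U^k\gamma_n\to\tau$ in $L^1$, and hence uniformly. So $LU^k\gamma_n\to L\tau=\beta$ uniformly, and these curves meet $V$ for large $k$. ∎

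### 4.5. Completion of the proof

Part 1 of Theorem 1 was proved in Section 4.2. Part 2 and the description of the tangency follow from Section 4.3 and Lemmas 5 and 6.

It remains to prove uniqueness. At a tangency, the common tangent vector tends to zero under both forward and backward iteration, which is impossible in a uniformly hyperbolic set. If two parameters had properties 1 and 2, then at the larger one $\Omega$ would be uniformly hyperbolic and would also contain a tangency. Hence $a^*$ is unique. ∎
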